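\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sasakian Structures on $S^3$-bundles]{Sasakian Structures on $S^3$-bundles over Riemann Surfaces: Classification and Constant Scalar Curvature}
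\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extremal Sasaki metrics, Seifert bundles, ruled surfaces, Rochlin invariant, contact homology}

\begin{abstract}
We classify the Sasakian structures on the two $S^3$-bundles over a Riemann surface of any genus $g\geq 1$. We then show that every homotopy class of almost contact structures on these manifolds contains infinitely many inequivalent contact structures carrying a Sasaki metric of constant scalar curvature (CSC). In contrast, all but finitely many classes also contain a contact structure of Sasaki type that carries no extremal Sasaki metric. The exotic smoothings of the two bundles are shown to admit CSC Sasaki metrics as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines all Sasakian structures on $\Sigma_g\times S^3$ and on the non-trivial bundle $\Sigma_g\tilde\times S^3$, and uses the answer to study where metrics of constant scalar curvature (CSC) occur. Throughout, $\Sigma_g$ is a closed oriented surface of genus $g\geq1$.

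Extremal Sasaki metrics, which include the CSC ones, were introduced in \cite{BGS08}. On each of our two manifolds Boyer and T{\o}nnesen-Friedman \cite{BT13,BT14} constructed contact structures $\cD_k$, $k\geq 1$, each with $k$ two dimensional Sasaki cones. The main theorem of \cite{BT14} finds a unique admissible CSC ray in each cone. The construction was extended to higher dimensional bases in \cite{BT16}. It is now known that the cones have no other CSC rays \cite{BHLT17}, their extremal rays are characterized in \cite{AC21}, and the structures with a 2-torus of Reeb type are classified up to contact isotopy in \cite{BHLT18}; see also \cite{Boy19}. On our manifolds these results concern the contact structures $\cD_k$. There is only one of these for each value of $|c_1|\geq 2g$, and none with $|c_1|<2g$. This leaves the following question.

\begin{question}
What are the Sasakian structures on an $S^3$-bundle over $\Sigma_g$? How many contact structures carry a CSC Sasaki metric, and does every contact structure of Sasaki type carry one?
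\end{question}

We say that $\cD$ \emph{carries} a Sasaki metric if the metric belongs to a Sasakian structure with contact bundle $\cD$. Thus both the CR structure and the Reeb field may vary. Our first result is

\begin{theorem}\label{thmA}
Let $M$ be $\Sigma_g\times S^3$ or $\Sigma_g\tilde\times S^3$, with $g\geq1$.
\begin{enumerate}
\item Every homotopy class of almost contact structures on $M$ contains infinitely many pairwise non-contactomorphic contact structures, each of which carries a CSC Sasaki metric.
\item All but finitely many of these classes also contain a contact structure of Sasaki type which carries no extremal Sasaki metric.
\end{enumerate}
\end{theorem}

Part (2) is a statement about all Sasakian structures on $M$, and it rests on their classification. They turn out to be cyclic branched covers of linear sphere bundles.

\begin{definition}\label{datum}
A \emph{branching datum} $\fd$ consists of a compact Riemann surface $C$ of genus $g$, a rank two holomorphic vector bundle $V\to C$ with $V^*$ ample, pairwise coprime \emph{exponents} $m_1,\dots,m_r\geq2$ with $r\geq0$, holomorphic line bundles $L_i\to C$, and surjections $\ell_i:V\to L_i^{m_i}$. The sections $D_i=\{\ell_i=0\}$ of the ruled surface $X=\PP(V)$ of lines in $V$ are required to be distinct, to form a normal crossing divisor, and to include no three that are pairwise disjoint.
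\end{definition}

Put $m=m_1\cdots m_r$, $e=\deg V^*$, $l_i=\deg L_i$, and
\begin{equation}\label{deltac}
\delta=r-2-\sum_i\frac1{m_i},\qquad c=2g-2+e+\sum_i(m_i-1)l_i .
\end{equation}
The group $\C^*$ acts by $t\cdot(v,z)=(t^mv,\,t^{m/m_i}z_i)$ on
\begin{equation}\label{cone}
Y(\fd)=\{(v,z)\in V\oplus L_1\oplus\dots\oplus L_r~:~v\neq0,\ z_i^{m_i}=\ell_i(v)\text{ for all }i\},
\end{equation}
and we set $M(\fd)=Y(\fd)/\R^+$. A quasi-regular Sasakian structure is \emph{of type} $\fd$ if its complex cone, with the $\C^*$-action generated by the Reeb field, is $Y(\fd)$.

\begin{theorem}\label{thmB}
Let $g\geq1$.
\begin{enumerate}
\item Every quasi-regular Sasakian structure on a closed 5-manifold with $\pi_1\cong\pi_1(\Sigma_g)$ and $\pi_2=0$ is of type $\fd$ for some branching datum $\fd$.
\item Every $M(\fd)$ has Sasakian structures of type $\fd$. It is homeomorphic to $\Sigma_g\times S^3$ if $c$ is even and to $\Sigma_g\tilde\times S^3$ if $c$ is odd. It is diffeomorphic to this bundle if and only if the Seifert homology sphere $\Sigma(m_1,\dots,m_r)$ has Rochlin invariant zero.
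\item If a Sasaki cone on a manifold as in {\rm(1)} has dimension greater than one, then it is one of the two dimensional cones of \cite{BT14}, and its quasi-regular members have $r\leq2$. In particular these cones contain all the irregular structures.
\end{enumerate}
\end{theorem}

The CSC metrics of Theorem \ref{thmA} are supplied by

\begin{theorem}\label{thmC}
If $c\leq0$, or if $\delta>0$ and $V$ is semistable, then there is a CSC Sasakian structure of type $\fd$.
\end{theorem}

\begin{remark}
The first Chern class of the contact bundle is $-c$ times a generator of $H^2$. When $c=0$ the CSC metrics are $\eta$-Einstein. So $\Sigma_g\times S^3$ has Sasaki-$\eta$-Einstein metrics in infinitely many contact structures, and the classes with $c_1=0$ are true exceptions in Theorem \ref{thmA}(2). We do not decide for every individual datum with $c>0$ whether a CSC metric exists.
\end{remark}

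Several ideas are borrowed. The study of Sasakian 5-manifolds as Seifert bundles is due to Koll\'ar \cite{Kol05}, and branching along many curves was used by Gomez \cite{Gom11} to obtain $\eta$-Einstein metrics on simply connected 5-manifolds. The link between the Rochlin invariant and the exotic $T^2\times S^3$ is classical \cite{KS77}. The use of contact homology and the mean Euler characteristic follows work on Brieskorn manifolds \cite{Ust99,KvK16}. Theorem \ref{thmC} applies Chen's argument for surfaces \cite{Che00}, and the instability behind Theorem \ref{thmA}(2) is of the kind found by Ross \cite{Ros06}.

Section \ref{s2} sets up the construction and gives the examples that we need. Theorem \ref{thmB} is proved in Section \ref{s3}. In Section \ref{s4} we show that, for our examples, the contact structure retains numerical information about the datum. Section \ref{s5} contains the proofs of Theorems \ref{thmC} and \ref{thmA}.

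\section{Ruled Surfaces and Branched Covers}\label{s2}

\subsection{The Quotient Orbifold}
Fix a datum $\fd$. Let $H=c_1(\cO_X(1))$, which is ample, and let $F$ be the class of a fiber of $X\to C$. Then $H^2=e$, $H\cdot F=1$, $K_X\equiv-2H+(e+2g-2)F$ and $D_i\equiv H+m_il_iF$. Hence
\begin{equation}\label{numbers}
s_i:=D_i^2=e+2m_il_i,\qquad n_{ij}:=\#(D_i\cap D_j)=\tfrac12(s_i+s_j).
\end{equation}
Two sections with $s_i,s_j\leq0$ are therefore disjoint and have $s_i=s_j=0$. So at most two of the $s_i$ are non-positive.

By the normal crossing condition $Y=Y(\fd)$ is smooth. The stabilizer of $(v,z)$ has order $\prod_{z_i=0}m_i$, we have $Y/\Z_m=V\setminus0$, and $Y/\C^*$ is the orbifold $(X,\Delta)$ with $\Delta=\sum(1-\frac1{m_i})D_i$. Its canonical class $K=K_X+\Delta$ satisfies
\begin{equation}\label{K}
K\equiv\delta H+cF,\qquad c=2g-2+\frac12\sum_i\Bigl(1-\frac1{m_i}\Bigr)s_i-\frac{\delta e}2 .
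\end{equation}
By coprimality $\delta m$ is a non-zero integer.

The manifold $Y$ is the complement of the zero section in an orbifold line bundle whose $m$th power is $\cO_X(-1)$. By the orbifold Boothby--Wang construction \cite[Chapter 7]{BG08}, each orbifold K\"ahler form in a positive multiple of $H$ gives a Sasakian structure of type $\fd$ on $M(\fd)$, and all of them arise in this way. Such a structure is CSC exactly when the K\"ahler form is. By Gray's theorem its contact structure $\cD(\fd)$ depends, up to isotopy, only on $\fd$. We write $f:M(\fd)\to C$ for the projection. Since $H$ pulls back to zero on $M(\fd)$,
\begin{equation}\label{c1}
c_1(\cD(\fd))=-c\,f^*[\mathrm{pt}].
\end{equation}

\subsection{Examples}
\begin{lemma}\label{anyc}
Given pairwise coprime exponents with $\delta>0$ and any integer $c$, there is a datum with these invariants for which $V$ is semistable and all $n_{ij}>0$.
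\end{lemma}

\begin{proof}
Let $T$ be a large multiple of $m$. Take $l_i=-T/m_i$, and take $V^*$ semistable of degree $e=c+2-2g+(\delta+2)T$. Then \eqref{deltac} holds, and $V^*$ is ample because $e>0$. The semistable bundle $V^*\otimes L_i^{m_i}$ has degree $s_i=c+2-2g+\delta T$, so it is globally generated for large $T$. By Bertini's theorem, general $\ell_i$ define smooth divisors with normal crossings. A smooth divisor of degree one on the fibers is a section. Finally $n_{ij}>0$ by \eqref{numbers}.
\end{proof}

\begin{example}\label{tower}
For an integer $R\geq2$ define five pairwise coprime exponents by
\begin{equation}\label{towereq}
m_1=R,\qquad m_{i+1}=2m_1\cdots m_i+1\quad(1\leq i\leq4).
\end{equation}
Then $2<\delta<3$ and $\delta=3+O(1/R)$. The homology sphere $\Sigma(m_1,\dots,m_{i+1})$ is obtained from $\Sigma(m_1,\dots,m_i)$ by $\pm\frac12$-surgery on a regular fiber. A $\frac1n$-surgery changes the Rochlin invariant $\mu\in\Z_2$ by $n$ times the Arf invariant of the knot (see \cite{Sav02}). As $\Sigma(m_1,m_2)=S^3$, we get $\mu(\Sigma(m_1,\dots,m_5))=0$.
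\end{example}

\begin{example}\label{unstable}
Let $R$ be large and $2g\leq u\leq2g+3$. Take the exponents \eqref{towereq}, the degrees $(l_1,\dots,l_5)=(-1,2,0,0,0)$, and $V^*=L_1^{-m_1}\oplus Q$ with $\deg Q=u$. Let $\ell_1$ be the projection. For $j\geq2$ the bundle $V^*\otimes L_j^{m_j}$ is a sum of line bundles of degree at least $2g$, hence globally generated, and we take $\ell_j$ general. This gives a datum $\fd_{R,u}$ with
\begin{equation}\label{unstablenumbers}
e=R+u,\qquad H\cdot D_1=u,\qquad s_1=u-R,\qquad c=4R+u+2g-1 .
\end{equation}
All the $n_{ij}$ are positive and $O(R)$, and $n_{2j}>R$ for $j\neq2$. Every sufficiently large integer occurs as $c$.
\end{example}

\section{The Classification of Sasakian Structures}\label{s3}

We use the following theorem of Kreck and L\"uck \cite{KL09}: a closed oriented 5-manifold with $\pi_1\cong\pi_1(\Sigma_g)$ and $\pi_2=0$ is homeomorphic to $\Sigma_g\times S^3$ if $w_2=0$, and to $\Sigma_g\tilde\times S^3$ otherwise. We denote the universal cover of $C$ by $\tilde C$.

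\subsection{The Homeomorphism Type}
\begin{proposition}\label{homeo}
Every fiber of $f:M=M(\fd)\to C$ is homeomorphic to an integral homology sphere. The map $f$ is an isomorphism on $\pi_1$, and $\pi_2(M)=0$. Consequently $M$ is homeomorphic to the trivial bundle if $c$ is even, and to the non-trivial one if $c$ is odd.
\end{proposition}

\begin{proof}
Identify $M$ with $\{|v|=1\}\subset Y$. Over a point where no two sections meet, the fiber is $\Sigma(m_1,\dots,m_r)$, which is $S^3$ when $r\leq2$. If $D_i$ meets $D_j$ over the point, we may scale so that $\ell_i=\ell_j$ there. The map $w\mapsto(w^{m_j},w^{m_i})$ is a homeomorphism from $\C$ onto $\{z_i^{m_i}=z_j^{m_j}\}$. So the fiber is homeomorphic to the Seifert homology sphere in which each such pair $m_i,m_j$ is replaced by its product.

As $f$ is proper with connected fibers, it is onto on $\pi_1$. The kernel $G$ is the fundamental group of $\tilde M=M\times_C\tilde C$. By the Leray spectral sequence, the preimage in $\tilde M$ of a generic closed disc has $H^1=H^2=0$ over every field, so its integral $H_1$ and $H_2$ vanish. Exhausting $\tilde C$ by discs gives $H_1(\tilde M)=H_2(\tilde M)=0$. In particular $G$ is perfect.

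We now apply a theorem of Nori \cite[Proposition 3.27]{Nor83}: if $D^+\cup D^-$ is a simple normal crossing divisor on a smooth projective surface $X$, and every component of $D^+$ has positive self-intersection, then the map
\[
\pi_1(X\setminus(D^+\cup D^-))\longrightarrow\pi_1(X\setminus D^-)
\]
has abelian kernel. Let $D^+$ be the union of the $D_i$ with $s_i>0$, and $D^-$ the union of the others. Then $D^-$ consists of at most two disjoint sections, so $\pi_1(X\setminus D^-)\to\pi_1(C)$ has cyclic kernel. The part $M^\circ$ of $M$ over $X\setminus\bigcup D_i$ is a circle bundle. Hence $\pi_1(M^\circ)\to\pi_1(C)$ has solvable kernel, and this kernel maps onto $G$. Being solvable and perfect, $G$ is trivial, and then $\pi_2(M)=H_2(\tilde M)=0$.

It follows that $f^*[\mathrm{pt}]$ generates $H^2(M;\Z)\cong\Z$. The last assertion now follows from \eqref{c1} and \cite{KL09}.
\end{proof}

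\subsection{The Diffeomorphism Type}
Put $\mu(\fd)=\mu(\Sigma(m_1,\dots,m_r))$.

\begin{lemma}\label{rochlin}
If $M(\fd_0)$ and $M(\fd_1)$ are diffeomorphic, then $\mu(\fd_0)=\mu(\fd_1)$.
\end{lemma}

\begin{proof}
Call the manifold $M$. By the Dehn--Nielsen theorem we may identify the two base surfaces smoothly so that the two projections are homotopic. They lift to proper maps $f_0,f_1:\tilde M\to\tilde C\cong\R^2$ at bounded distance from one another in the constant curvature metric. Choose open discs $B_0,B_1$ centered at $0$ whose boundaries contain no critical values, and put $U_i=f_i^{-1}(\R^2\setminus B_i)$. Take $B_1$ so large that $U_1\subset\operatorname{int}U_0$ and that $f_0,f_1$ are homotopic as maps $U_1\to\R^2\setminus0$. Then $Z=U_0\setminus\operatorname{int}U_1$ is compact.

A hat will denote the infinite cyclic cover defined by $\arg f_0$; over $U_1$ it is also the cover defined by $\arg f_1$. We use rational coefficients. For either datum, the quotient by $\Z_m$ maps $\tilde M$ to an $S^3$-bundle over $\R^2$, and it is a cohomology isomorphism on each fiber by Proposition \ref{homeo}. Hence $\hat U_i$ has the cohomology of $S^3$ and $H^*(\hat U_i,\partial\hat U_i)=0$. By excision $H^*(\hat U_0,\hat Z)=0$, and so $H^2(\hat Z)=0$.

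Choose a smooth map $Z\to S^1$, homotopic to $\arg f_0$, which equals $\arg f_i$ on $\partial U_i$. A regular fiber $W$ is a cobordism between regular fibers of $f_0$ and $f_1$. It is spin, since $\tilde M$ is 2-connected and $W$ has trivial normal bundle. It suffices to show that $W$ has signature zero, which we do by Novikov's argument. A lift of $W$ cuts $\hat Z$ into two parts $Z_\pm$. Let $A_\pm$ be the kernel of $H_2(W)\to H_2(Z_\pm)$. Since $W$ lies in the boundary of the 5-manifold $Z_\pm$, the subspace $A_\pm$ is isotropic. A class in $H^2(W)$ that annihilates $A_++A_-$ extends over both parts, hence over $\hat Z$, and so is zero. Thus the non-degenerate intersection form of $W$ is spanned by two isotropic subspaces, and its signature vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Only the last assertion remains. The concordance classes of smoothings of a closed smooth 5-manifold correspond to $H^3(\,\cdot\,;\Z_2)$ \cite{KS77}, which here is $\Z_2$. So each of the two homeomorphism types contains at most two diffeomorphism types. Data with $r=0$ have $\mu=0$ and give both standard bundles. By Lemma \ref{anyc}, both homeomorphism types also arise from the exponents $(2,3,7)$, for which $\mu=1$. By Lemma \ref{rochlin} each homeomorphism type therefore contains exactly two diffeomorphism types, and $\mu$ distinguishes them.
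\end{proof}

By Theorem \ref{thmC}, the two exotic manifolds just constructed have CSC Sasaki metrics.

\subsection{Quasi-regular Structures}
\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Let $M$ be the given manifold, $Y$ its cone, and $(X,\Delta)$ the quotient orbifold, with $\Delta=\sum(1-\frac1{m_i})D_i$. Thus $X$ is a projective surface with cyclic quotient singularities, and $Y=\Lambda^{-1}\setminus0$ for an ample orbifold line bundle $\Lambda$ \cite{BG08,Kol05}. By \cite{KL09} we have $b_1(M)=2g$ and $b_2(M)=1$, and the universal cover $\tilde M$ is homotopy equivalent to $S^3$. The Gysin sequence and hard Lefschetz give $b_1(X)=2g$ and $b_2(X)=2$.

\emph{Step 1: $X$ is a smooth geometrically ruled surface.} Let $X'$ be the minimal resolution. The algebraic classes have codimension at most one in $H^2(X';\Q)$, so $p_g(X')=0$, while $q(X')=g$. Hence the Albanese map has connected fibers and its image is a smooth curve $C$ of genus $g$ \cite[Chapter V]{Bea96}. It descends to $X$. The maps
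\[
\pi_1(M)\to\pi_1(X)=\pi_1(X')\to\pi_1(C)
\]
are onto. Since surface groups are Hopfian, they are isomorphisms. A minimal non-ruled surface with $p_g=0$ and $q\geq1$ is a free quotient of a product of two irrational curves \cite[Theorem VI.13]{Bea96}, so its fundamental group has cohomological dimension four. Therefore $X'$ is ruled, and the general fiber of $X\to C$ is $\PP^1$.

Every fiber is irreducible, by Zariski's lemma and $b_2(X)=2$. Suppose that a fiber of $Y\to C$ has multiplicity $a>1$. Then $\pi_1(Y)\to\pi_1(C)$ factors through a surjection onto the orbifold fundamental group of $C$ with one cone point of order $a$. As $g\geq1$, the loop about the cone point is non-trivial in this group, which contradicts injectivity. So the fibers of $X\to C$ are generically reduced, and none of them is a $D_i$. Since $X$ is Cohen--Macaulay, the fibers are integral curves of arithmetic genus zero. They are thus smooth, and $X\to C$ is a $\PP^1$-bundle.

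Because $X$ is smooth, the cyclic local groups are generated by reflections. It follows that the $D_i$ are smooth, that they have normal crossings, and that $\gcd(m_i,m_j)=1$ whenever $D_i$ meets $D_j$.

\emph{Step 2: the $D_i$ are sections and the $m_i$ are pairwise coprime.} The circle acts on $\tilde M=M\times_C\tilde C$. Let $p$ be a prime dividing some $m_i$. The fixed set $B$ of $\Z_p$ is the preimage of
\[
\tilde D=\bigsqcup_{p\mid m_i}D_i\times_C\tilde C ,
\]
which is a disjoint union of open Riemann surfaces. On each component of $B$, the circle modulo its ineffective kernel acts with stabilizers of order prime to $p$. So the Gysin sequence holds mod $p$, and
\[
\dim H_*(B;\Z_p)=2\dim H_*(\tilde D;\Z_p).
\]
By Smith's inequality the left side is at most $\dim H_*(\tilde M;\Z_p)=2$. Thus $\tilde D$ is connected and, having free fundamental group, simply connected. Hence $p$ divides only one $m_i$, and $\pi_1(D_i)\to\pi_1(C)$ is an isomorphism. So $D_i\to C$ has degree one.

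\emph{Step 3: the equations.} Orbifold line bundles on $(X,\Delta)$ are given by integral divisors plus integer combinations of the $D_i/m_i$. By coprimality, their degrees on a fiber form the group $\frac1m\Z$, and those of degree zero are pulled back from $C$. Let $\Lambda$ have degree $n/m$, and choose $\Lambda_0$ of degree $1/m$. Line bundles on $\tilde C$ are trivial, so $\Lambda\cong\Lambda_0^n$ on $X\times_C\tilde C$. The circle bundle of $\Lambda_0^{-1}$ is then a connected $n$-fold cover of $\tilde M$, and so $n=1$.

Thus $\Lambda^m$ is an ordinary ample line bundle of degree one on the fibers. We may write $X=\PP(V)$ and $\Lambda^m=\cO_X(1)$ with $V^*$ ample. Likewise $\cO(D_i/m_i)=\Lambda^{m/m_i}\otimes L_i$ with $L_i$ a line bundle on $C$. Its tautological section is a map $z_i:Y\to L_i$, homogeneous of degree $m/m_i$, whose $m_i$th power is an equation $\ell_i$ of $D_i$. This gives an equivariant map from $Y$ to the smooth threefold \eqref{cone}. Both are $\Z_m$-covers of $V\setminus0$, so the map is finite and bimeromorphic, hence an isomorphism.

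Finally, suppose that $D_1,D_2,D_3$ are pairwise disjoint. Then $X=C\times\PP^1$ and these sections are constant. So $\pi_1(\tilde M)$ maps onto the orbifold fundamental group of $\PP^1$ with cone points of orders $m_1,m_2,m_3$. This group is non-trivial, a contradiction.
\end{proof}

\subsection{The Sasaki Cone}
\begin{proof}[Proof of Theorem \ref{thmB}(3)]
Let $T$ be the torus defining the Sasaki cone, with $\dim T\geq2$. Choose any quasi-regular member of the cone, of type $\fd$ say. The action of $T$ on $X$ is Hamiltonian, so it has a fixed point. As $g\geq1$, it follows that $T$ acts trivially on $C$. On $V\setminus0=Y/\Z_m$ it acts holomorphically, with finite kernel, and commutes with the scalars. So it acts linearly on the fibers. Hence $\dim T=2$, and $V=V_1\oplus V_2$ splits into weight bundles.

The $D_i$ are $T$-invariant, so each is $\PP(V_1)$ or $\PP(V_2)$, and $r\leq2$. Equation \eqref{cone} now exhibits $Y$ as the complement of the zero section in a sum of two line bundles of negative degrees $-d_1,-d_2$, with $T$ the diagonal torus. Up to a change of transverse K\"ahler potential, these are the structures of \cite[Sections 3 and 4]{BT14}, with $(d_1,d_2)=l(w_1,w_2)$ in the notation used there.
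\end{proof}

\begin{remark}
The points with positive dimensional stabilizer in $T$ form two circle bundles over $C$, whose first homology groups have torsion $\Z_{d_1}$ and $\Z_{d_2}$. So the $k$ cones of $\cD_k$ are inequivalent even as smooth torus actions. The inequivalence statement in the main theorem of \cite{BT14}, made there for the trivial bundle, therefore holds for both bundles.
\end{remark}

\section{Distinguishing the Contact Structures}\label{s4}

Reversing the coorientation replaces a datum by its complex conjugate, which has the same numerical invariants. So we may assume that contactomorphisms preserve coorientations.

\subsection{Closed Reeb Orbits}
Let $\eta$ be a Sasakian contact form of type $\fd$, scaled so that its time $t$ Reeb flow is the action of $e^{2\pi it/m}$. All periods are then integers. For $N\geq1$ put
\[
I(N)=\{i:m_i\nmid N\},\qquad X_N=\bigcap_{i\in I(N)}D_i,
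\]
with $X_N=X$ if $I(N)=\emptyset$. The points fixed at time $N$ are those over $X_N$. We call $N$ a \emph{level} if $X_N\neq\emptyset$. It is a \emph{point level} if in addition $I(N)=\{i,j\}$, so that $X_N$ consists of $n_{ij}$ points. For all other levels $\chi(X_N)\leq0$. Every closed orbit lies in a fiber of $f$, and is contractible by Proposition \ref{homeo}.

Choose a positive orbifold Morse function $h$ on $(X,\Delta)$ whose Hessian at each critical point on $D_i$ is positive in the direction normal to $D_i$. To construct it, start with a constant plus $|z_i|^2+|z_j|^2$ near the crossings, extend to Morse functions on the $D_i$, add $|z_i|^2$ in a tubular neighborhood, and extend generically. If $D_i$ meets no other section, we arrange that $h|_{D_i}$ has exactly $2g+2$ critical points.

We use the standard Morse--Bott perturbation \cite{Bou02}. Below any given action, and for small $\epsilon>0$, the closed orbits of $(1+\epsilon h)\eta$ are non-degenerate. There is one, $\gamma_{N,p}$, for each level $N$ and each critical point $p$ of $h|_{X_N}$. Its action is $N(1+\epsilon h(p))$, and its Conley--Zehnder index is
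\[
|\gamma_{N,p}|=\mu_{RS}(N)-\dim_\C X_N+\ind p,
\]
where $\mu_{RS}(N)$ is the Robbin--Salamon index of the unperturbed orbit.

By \eqref{cone}, $TY\oplus\bigoplus L_i^{m_i}$ is equivariantly isomorphic to $TC\oplus V\oplus\bigoplus L_i$. Since $\pi_2(C)=0$, the constant trivializations of these pulled back bundles along an orbit extend over a spanning disc. A rotation through $2\pi\theta$ has index $\lfloor\theta\rfloor+\lceil\theta\rceil$, so
\[
\mu_{RS}(N)=(4-2r)N+\sum_i\bigl(\lfloor N/m_i\rfloor+\lceil N/m_i\rceil\bigr).
\]
Put $P(n)=(r-2)n-\sum_i\lfloor n/m_i\rfloor$, and note that $P(n)\geq\delta n$. For a level $N$ we have $P(N-1)-P(N)=2-\#I(N)=\dim_\C X_N$. We obtain
\begin{equation}\label{degree}
|\gamma_{N,p}|=2-2P(N-1)+\ind p\ \in\ \Omega_N:=[\,2-2P(N-1),\,2-2P(N)\,].
\end{equation}
Writing out the fractional parts gives
\begin{equation}\label{window}
\Omega_N\subset[-2\delta N-2,\,-2\delta N+2].
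\end{equation}
By the choice of $h$, the number $\ind p$ is independent of $N$, so all these orbits are good. The endpoints of $\Omega_N$ are even integers. So by \eqref{window} all degrees are $\leq0$ if $\delta>0$, and all are $\geq0$ if $\delta<0$.

\subsection{A Contact Invariant}
We use Pardon's construction of contact homology \cite[Section 1]{Par19}, in its version for contractible orbits. To a non-degenerate contact form $\lambda$ for $\cD$, with auxiliary choices, it assigns a commutative differential graded algebra $A(\lambda)$ over $\Q$, freely generated by the good contractible orbits. Since $\dim M=5$ and $\pi_2(M)=0$, it is $\Z$-graded by the Conley--Zehnder index. It has the following properties.
\begin{itemize}
\item The differential has degree $-1$ and strictly lowers the total action of monomials.
\item If $\lambda>\lambda'$, there is a quasi-isomorphism of algebras $A(\lambda)\to A(\lambda')$ that does not increase action.
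\item The homology $CH^{<a}(\lambda)$ of the monomials of action $<a$ is functorial for the induced maps $CH^{<a}(\lambda)\to CH^{<a'}(\lambda')$, defined when $\lambda/a\geq\lambda'/a'$.
\end{itemize}

We say that $\cD$ \emph{has model} $\Pi$ if $A(\lambda)$ is weakly equivalent to a minimal Sullivan algebra $\Sym\Pi$ with $\Pi$ in degrees $\leq-2$. Our degrees are the negatives of those in \cite{FHT01}. Both $\Sym\Pi$ and $A(\lambda)$ are cofibrant in the model category of commutative differential graded algebras \cite{Hin97}, the latter by the action filtration. So there is a quasi-isomorphism $\Sym\Pi\to A(\lambda)$. A quasi-isomorphism of augmented cofibrant algebras induces one on indecomposables, and $\Sym\Pi$ has only one augmentation. Hence, for every augmentation of $A(\lambda)$ with values in a field $\Bbbk\supset\Q$,
\begin{equation}\label{lin}
H_*(A(\lambda)^{\mathrm{lin}})\cong\Pi\otimes\Bbbk ,
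\end{equation}
where $A(\lambda)^{\mathrm{lin}}$ is the complex of indecomposables of $A(\lambda)\otimes\Bbbk$. In particular the graded vector space $\Pi$ is a contact invariant.

\begin{proposition}\label{ss}
Let $\fd$ be a branching datum.
\begin{enumerate}
\item If $\delta N\geq2$ for every level $N$, then $\cD(\fd)$ has a model.
\item If $\cD(\fd)$ has model $\Pi$ and $\delta<0$, then $\Pi=0$.
\item If $\cD(\fd)$ has model $\Pi$ and $\delta>0$, then for some field $\Bbbk$ there is a spectral sequence converging to $\Pi\otimes\Bbbk$ with first page $\bigoplus_NE_N$. Here $E_N$ is the homology of a complex with basis the $\gamma_{N,p}$. The differentials strictly lower $N$, and they lower the degree by one.
\end{enumerate}
\end{proposition}

Thus $E_N$ lives in the degrees $\Omega_N$ and has Euler characteristic $\chi(X_N)$. For a point level it has dimension $n_{ij}$ and lies in a single even degree.

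\begin{proof}
We have no control over long orbits of a perturbed form, so we pass to a limit. Perturbing $(1+\epsilon h)\eta$ slightly further, choose non-degenerate forms
\[
\eta<\lambda_{k+1}<\lambda_k<\bigl(1+\tfrac1{10k}\bigr)\eta\qquad(k\geq1)
\]
such that the orbits of $\lambda_k$ of action $<k+1$ are the $\gamma_{N,p}$ with $N\leq k$, with actions in $(N,(1+\frac1{10k})N)$. Let $A_\infty$ be the direct limit of the quasi-isomorphisms $A(\lambda_k)\to A(\lambda_{k+1})$. These maps do not increase action, so every element of $A_\infty$ is represented by a polynomial in the $\gamma_{N,p}$.

In case (1) all these generators have degree $\leq-2$. So $A_\infty$ is $\Q$ in degree zero and vanishes in all other degrees $\geq-1$, and it has a minimal model \cite[Section 12]{FHT01}. In case (2), $A_\infty$ vanishes in negative degrees. Then $\Sym\Pi$ has homology $\Q$, and $\Pi=0$.

In case (3), $A_\infty$ vanishes in positive degrees. Any maximal ideal of its degree zero part thus gives an augmentation to a field $\Bbbk$, and hence compatible augmentations of all the $A(\lambda_k)$.

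Let $N\leq k$, and let $F_NA(\lambda_k)$ be spanned by the monomials of total level at most $N$. This is the part of action $<a$, both for $a=N+\frac12$ and for $a'=(1+\frac1{10k})a$. The same holds for $\lambda_{k+1}$. In the sequence
\[
CH^{<a}(\lambda_k)\to CH^{<a}(\lambda_{k+1})\to CH^{<a'}(\lambda_k)\to CH^{<a'}(\lambda_{k+1})
\]
both composites of two consecutive arrows are therefore isomorphisms. So the map $F_NA(\lambda_k)\to F_NA(\lambda_{k+1})$ is a quasi-isomorphism, and so is the induced map on $F_N/F_{N-1}$.

Let $G_{N,k}$ be the quotient of $F_N/F_{N-1}$ by the products. It is a complex with basis the $\gamma_{N,p}$. The subcomplex of products has a finite filtration by word length, whose graded pieces are built from symmetric and tensor products of the $G_{n,k}$ with $n<N$. By induction on $N$, the K\"unneth formula and the five lemma, $G_{N,k}\to G_{N,k+1}$ is a quasi-isomorphism. Put $E_N=H_*(G_{N,k})\otimes\Bbbk$.

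The generators of level at most $N$ span a subcomplex of $A(\lambda_k)^{\mathrm{lin}}$, and the successive quotients are the $G_{N,k}\otimes\Bbbk$. In the limit over $k$ we get an exhaustive filtration, bounded below, of a complex whose homology is $\Pi\otimes\Bbbk$ by \eqref{lin}. Its spectral sequence is the one required.
\end{proof}

By \eqref{degree} and \eqref{window}, a non-zero differential from level $N$ to level $N'<N$ requires both
\begin{equation}\label{diff}
P(N)<P(N'-1)\qquad\text{and}\qquad2\delta(N-N')\leq3 .
\end{equation}
The first page has bounded dimension in each degree, and $X_N$ is $m$-periodic in $N$. So the mean Euler characteristic is
\begin{equation}\label{mean}
\lim_{x\to\infty}\frac1x\sum_{d\geq-x}(-1)^d\dim\Pi_d=\frac1{2\delta m}\sum_{N=1}^m\chi(X_N).
\end{equation}

\begin{example}\label{sparse}
Suppose that $\fd$ has the exponents \eqref{towereq} with $R$ large, and that all $n_{ij}>0$. Put $\alpha_{ij}=2\delta m/(m_im_j)$. The set $S=\{2\delta N:N\text{ a level}\}$ consists of the positive multiples of the ten numbers $\alpha_{ij}$. Every level is divisible by three of the five exponents, so any two levels have an exponent as a common divisor. Hence the points of $S\cup\{0\}$ are more than $R$ apart. By Proposition \ref{ss} and \eqref{diff}, $\cD(\fd)$ has a model with $\Pi\otimes\Bbbk\cong\bigoplus_NE_N$. The first level is the point level $m_1m_2m_3$. So the top degree of $\Pi$ is within $2$ of $-2\delta m_1m_2m_3$, and it tends to $-\infty$ with $R$.
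\end{example}

\subsection{Recovering the Datum}
\begin{lemma}\label{progression}
Let $S\subset\R$ be closed under multiplication by positive integers, with distinct points more than $24$ apart. Let $p,q\geq2$ be coprime. If $jx$ is within $4$ of $S$ for every $j\geq1$ divisible by neither $p$ nor $q$, then $x\in S$.
\end{lemma}

\begin{proof}
Choose $y\in S$ with $|x-y|\leq4$. Consecutive allowed values $j<j'$ differ by at most $4$. If $j|x-y|\leq4$, then $j'|x-y|\leq20$, so the point of $S$ within $4$ of $j'x$ must be $j'y$. By induction $j|x-y|\leq4$ for all allowed $j$, and so $x=y$.
\end{proof}

\begin{proposition}\label{rigid}
Let $\fd=\fd_{R,u}$ be as in Example \ref{unstable}, with $R$ sufficiently large in terms of $g$. If $\cD(\fd')$ is contactomorphic to $\cD(\fd)$, then after renumbering $\fd'$ has the same $r$, $m_i$, $l_i$ and $e$ as $\fd$.
\end{proposition}

\begin{proof}
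Let $\Pi$ and $S$ be as in Example \ref{sparse}. Primes refer to $\fd'$. Since $\Pi\neq0$, we have $\delta'>0$, and so $r'\geq3$.

\emph{Step 1: $r'\neq3$.} Suppose that $\fd'$ has exponents $p_1<p_2<p_3$. Then $\frac1{42}\leq\delta'<1$, so by \eqref{diff} differentials only join levels at distance at most $63$. Call $k\in\{1,2,3\}$ \emph{active} if the two sections other than $D'_k$ meet. Some index is active. The point levels are the integers divisible by exactly one $p_k$, with $k$ active. All other levels are divisible by two exponents.

We first claim that
\begin{equation}\label{claim}
p_k>R/2-2\quad\text{if $k\in\{1,2\}$ is active.}
\end{equation}
By parity, a differential involving the point level $p_k$ also involves a level $N$ that is not a point level, so $N\geq p_1p_2>p_k$. Now $P'(N)\geq\delta'p_1p_2>(p_1-1)(p_2-2)-2$, and $P'(N)>0$. Therefore
\[
P'(N)\geq\max\{1,(p_1-1)(p_2-2)-1\}\geq p_2-1-\lfloor p_2/p_1\rfloor=P'(p_2).
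\]
The second inequality is immediate in each of the cases $p_1\geq3$; $p_1=2$, $p_2\geq5$; and $(p_1,p_2)=(2,3)$. As $P'$ is non-decreasing on $[0,p_1p_2-1]$, we get $P'(N)\geq P'(p_k-1)$. By \eqref{diff}, $E'_{p_k}$ survives. So $\Pi$ is non-zero in some degree greater than $-2p_k-2$, and \eqref{claim} follows.

Suppose that two indices $a,b$ are active. Then all active exponents exceed $R/2-2$, and every level is divisible by one of them. By the Chinese remainder theorem, choose $N$ with $p_a\mid N$ and $p_b\mid N+1000$, such that the third exponent divides neither number. If the third index is active, we also require both numbers to be more than $63$ away from the multiples of that exponent. Then $N$ and $N+1000$ are point levels with no other level within $63$, so both survive. Their degrees differ by an amount between $43$ and $2004$. But two degrees occurring in $\Pi$ differ by at most $4$ or by more than $R-4$, a contradiction.

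So exactly one index $k$ is active, and $D'_k$ meets no other section. A level not divisible by $p_k$ is then a multiple of $m'/p_k\geq6$ and has $X'_N=D'_k$, so $\dim E'_N\leq2g+2$. By \eqref{window}, at most $15$ such levels contribute to a given degree. Put $\beta=2\delta'p_k$. We conclude that every degree in which $\Pi$ has dimension greater than $30(g+1)$ is within $2$ of $\beta\Z$. Recall that $n_{2j}>R$ for $j\neq2$. If $\beta>24$, Lemma \ref{progression} gives $\alpha_{2j}\in\beta\Z$ for all $j\neq2$. These four numbers generate $2\delta\Z$, and $2\delta<6$, which is absurd. Thus $\beta\leq24$ and $p_k\leq504$. By \eqref{claim}, $k=3$, and so the integer $\delta'm'$ is at most $504^3$.

Computed from $\fd'$, the number \eqref{mean} is therefore zero or at least $\frac12\cdot504^{-3}$ in absolute value. Computed from $\fd$, it equals
\[
\frac1{2\delta m}\Bigl(4-4g+(2-2g)\sum_i(m_i-1)+\sum_{i<j}(m_i-1)(m_j-1)n_{ij}\Bigr).
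\]
This is positive for large $R$, and it tends to zero because $n_{ij}=O(R)$. This contradiction shows that $r'\geq4$.

\emph{Step 2: the exponents.} An exponent divides at most one of two consecutive integers, and only the exponent $2$ can divide two of three. Hence
\[
P'(n+2)-P'(n)\geq r'-4\geq0,\qquad P'(n+3)-P'(n)\geq2r'-7>0 .
\]
So $P'(N)\geq P'(N'-1)$ whenever $N>N'$. By \eqref{diff} the spectral sequence of $\fd'$ degenerates, and $\Pi\otimes\Bbbk\cong\bigoplus_NE'_N$. For pairs with $n'_{kl}>0$ put $\alpha'_{kl}=2\delta'm'/(m'_km'_l)$. By \eqref{window} and Lemma \ref{progression}, each $\alpha'_{kl}$ lies in $S$.

Conversely, fix $i<j$. There is an even degree $d$ within $2$ of $-\alpha_{ij}$ such that $\dim\Pi_d=n_{ij}$ and $\Pi$ vanishes in all other degrees within $4$ of $d$. Any $E'_N$ that is non-zero in degree $d$ is concentrated there, so it has positive Euler characteristic. Hence $N$ is a point level, say with $I'(N)=\{k,l\}$. The number $2\delta'N$ is a multiple of $\alpha'_{kl}$, so it lies in $S$. Being within $4$ of $\alpha_{ij}$, it equals $\alpha_{ij}$. So $N$ is unique and $n'_{kl}=n_{ij}$. Now $\alpha_{ij}$ is a multiple of $\alpha'_{kl}$, which is a multiple of some $\alpha_{ab}$. By coprimality none of the $\alpha$'s is a multiple of another, and hence $\alpha_{ij}=\alpha'_{kl}$. None of the $\alpha'$'s is a multiple of another either, so the sets $\{\alpha_{ij}\}$ and $\{\alpha'_{kl}\}$ coincide.

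Since $r'\geq4$, \eqref{numbers} shows that some three of the $D'_k$ meet pairwise. The least common multiples of the two sets are therefore $2\delta m$ and $2\delta'm'$. So $\delta m=\delta'm'$, and
\[
\{m_im_j:i<j\}=\{m'_km'_l:n'_{kl}>0\}.
\]
Taking greatest common divisors shows that each $m_i$ is an exponent of $\fd'$. Any further exponent would give $\delta'm'>\delta m$. So $r'=5$ and, after renumbering, $m'_i=m_i$ and $n'_{ij}=n_{ij}$.

\emph{Step 3: the degrees.} We have $s'_i=s_i$, because $s_i=n_{ij}+n_{ik}-n_{jk}$. By \eqref{numbers}, $e'\equiv e$ modulo each $2m_i$, hence modulo $2m$. By \eqref{K}, $c'\equiv c$ modulo $\delta m$. By \eqref{c1}, $c'=\pm c$. As $0<2c<\delta m$, it follows that $c'=c$. Then $e'=e$ and $l'_i=l_i$.
\end{proof}

\section{Extremal and CSC Sasaki Metrics}\label{s5}

\subsection{Existence}
\begin{lemma}\label{ample}
Under the hypotheses of Theorem \ref{thmC}, the classes $K$ and $2\tau H-K$ are ample, where $\tau=K\cdot H/H^2$.
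\end{lemma}

\begin{proof}
If $c\leq0$ and $\delta<0$, then $-K$ is ample by \eqref{K}, and the Kodaira--Baily vanishing theorem gives $H^1(X,\cO_X)=0$. This is false, so $\delta>0$ in all cases. Thus $K\cdot F>0$ and $r\geq3$.

If $V$ is not semistable, the cone of curves is spanned by $F$ and a section $\Gamma$ with $\Gamma^2<0$. Let $b<1$ be the coefficient of $\Gamma$ in $\Delta$. Adjunction gives $K\cdot\Gamma\geq2g-2-(1-b)\Gamma^2>0$. If $V$ is semistable, the closed cone of curves is spanned by $F$ and the nef class $H_0=H-\frac e2F$. Here
\[
K\cdot H_0=2g-2+\frac12\sum_i\Bigl(1-\frac1{m_i}\Bigr)s_i>0,
\]
because all $s_i\geq0$ and at most two of them vanish. So $K$ is ample.

Consequently $\delta+2c/e=K^2/(\delta e)>0$. We have
\[
2\tau H-K=\Bigl(\delta+\frac{2c}e\Bigr)H-cF=\delta H+\frac{2c}eH_0 .
\]
The first expression is ample if $c\leq0$. The second is ample if $c>0$ and $V$ is semistable.
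\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
He \cite[Theorem 1]{He18}, extending Chen and Cheng \cite{CC21}, proved that a transverse K\"ahler class contains a CSC metric if the K-energy is proper with respect to the distance $d_1$ modulo automorphisms; see also \cite{HL21}. So it suffices to bound the K-energy below by $a\,d_1(0,\varphi)-b$ on normalized potentials, with $a>0$. We follow \cite{Che00}. All forms below are orbifold forms on $(X,\Delta)$, that is, basic forms on $M(\fd)$.

Choose a K\"ahler form $\sigma\in2\pi K$. We have $(2\tau H-K)^2=K^2$. By Lemma \ref{ample} and the transverse Calabi--Yau theorem \cite{ElK90}, there is a K\"ahler form $\theta\in2\pi(2\tau H-K)$ with $\theta^2=\sigma^2$. Then $\omega=(\theta+\sigma)/(2\tau)$ is a K\"ahler form in $2\pi H$ with $\sigma\wedge\omega=\tau\omega^2$.

Let $\nu$ be a volume form with Ricci form $-\sigma$, and write $\omega_\varphi=\omega+i\partial\bar\partial\varphi$. Up to a constant, the K-energy is
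\[
\int\log\Bigl(\frac{\omega_\varphi^2}{\nu}\Bigr)\omega_\varphi^2+\cJ(\varphi),
\qquad\text{where}\quad
\frac{d}{dt}\cJ(\varphi)=\int\dot\varphi\,(\tr_{\omega_\varphi}\sigma-2\tau)\,\omega_\varphi^2
\]
and $\cJ(0)=0$. By construction $0$ is a critical point of $\cJ$. Integration by parts gives
\[
\frac{d^2}{dt^2}\cJ(\varphi)=\int\bigl(\ddot\varphi-|\partial\dot\varphi|^2\bigr)(\tr_{\omega_\varphi}\sigma-2\tau)\,\omega_\varphi^2+\int|\nabla^{1,0}\dot\varphi|^2_\sigma\,\omega_\varphi^2 .
\]
By \cite{GZ12}, for every $\epsilon>0$ any potential is joined to $0$ by a smooth path, $t\in[0,1]$, satisfying $(\ddot\varphi-|\partial\dot\varphi|^2)\omega_\varphi^2=\epsilon\omega^2$. Along it $\cJ''\geq-2\tau\epsilon\int\omega^2$. Letting $\epsilon\to0$ gives $\cJ\geq0$.

Tian's estimate $\int e^{-\alpha(\varphi-\sup\varphi)}\nu\leq C$, valid for some $\alpha>0$, and Jensen's inequality bound the first term of the K-energy below by
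\[
\alpha\int(\sup\varphi-\varphi)\,\omega_\varphi^2-C'.
\]
A potential with vanishing Monge--Amp\`ere energy has $\int\varphi\,\omega_\varphi^2\leq0\leq\int\varphi\,\omega^2$. For such a potential the last integral is at least $\frac14\int|\varphi|(\omega^2+\omega_\varphi^2)$, which is comparable to $d_1(0,\varphi)$ \cite{HL21}. This is the required bound.
\end{proof}

\subsection{Non-existence}
\begin{proposition}\label{noext}
For large $R$ the contact structure $\cD(\fd_{R,u})$ carries no extremal Sasaki metric.
\end{proposition}

\begin{proof}
Suppose that it carries one. Its Sasaki cone contains a quasi-regular structure, which is of some type $\fd'$ by Theorem \ref{thmB}(1). By Proposition \ref{rigid}, $\fd'$ has the exponents \eqref{towereq} and satisfies \eqref{unstablenumbers}. Since $r'=5$, the Sasaki cone is a single ray by Theorem \ref{thmB}(3). So the extremal structure is itself of type $\fd'$. It is CSC, for otherwise its extremal vector field would enlarge the torus.

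We work on the quotient orbifold of $\fd'$ and drop the primes. Ross and Thomas \cite{RT11} proved that a polarized cyclic orbifold with a CSC K\"ahler metric is slope semistable. For the smooth orbifold divisor $D_1/m_1$ this says that
\begin{equation}\label{slope}
\frac{\int_0^t\bigl(K+\frac1{m_1}D_1\bigr)\cdot(H-xD_1)\,dx}{\int_0^t(H-xD_1)^2\,dx}\ \geq\ \frac{K\cdot H}{H^2}
\end{equation}
for every rational $t>0$ such that $H-tD_1$ is ample. As $D_1^2<0$, the cone of curves is spanned by $D_1$ and $F$, and so we may take $t=\frac12$. By \eqref{K} and \eqref{unstablenumbers}, up to errors bounded independently of $R$, we have
\[
H^2=R,\quad H\cdot D_1=0,\quad D_1^2=-R,\quad K\cdot H=7R,\quad K\cdot D_1=4R .
\]
Also $m_1=R$. As $R\to\infty$, the right side of \eqref{slope} tends to $7$, while the left side tends to
\[
\frac{\int_0^{1/2}(7-4x)\,dx}{\int_0^{1/2}(1-x^2)\,dx}=\frac{72}{11}<7 .
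\]
This is a contradiction for large $R$.
\end{proof}

\subsection{Homotopy Classes of Almost Contact Structures}
\begin{proof}[Proof of Theorem \ref{thmA}]
Since $SO(5)/U(2)=\C\PP^3$ and $H^2(M;\Z)\cong\Z$, an almost contact structure on $M$ is determined up to homotopy by its orientation and its first Chern class, and the latter reduces mod $2$ to $w_2(M)$. Write $M$ as the sphere bundle of $L\oplus\R^2$, with $L$ a plane bundle. A reflection of $\R^2$ reverses the orientation of $M$ and fixes $H^2$. A reflection of $\Sigma_g$ lifts to $M$ and acts on $H^2$ by $-1$. So up to diffeomorphism a homotopy class is determined by the integer $|c_1|$. By \eqref{c1}, Theorem \ref{thmB}(2) and Example \ref{tower}, any datum with the exponents \eqref{towereq} and $c=|c_1|$ gives a contact structure on $M$ in that class.

For (1), Lemma \ref{anyc} provides such a datum for every $R$, with $V$ semistable and all $n_{ij}>0$. Its contact structure carries a CSC Sasaki metric by Theorem \ref{thmC}. By Example \ref{sparse}, the top degree of $\Pi$ takes infinitely many values as $R$ varies. So infinitely many of these contact structures are pairwise non-contactomorphic.

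For (2), every sufficiently large $|c_1|$ is the value of $c$ for some $\fd_{R,u}$ with $R$ large, and Proposition \ref{noext} applies.
\end{proof}

\end{document}
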